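# The real Davies conjecture by maximizing the discriminant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain, Sah and Sawhney proved that every real $n\times n$ matrix $A$ is within $\delta\|A\|$ of a real matrix whose eigenvector condition number is $O(n^2\delta^{-1}\sqrt{\log(n/\delta)})$. We give a short deterministic proof of the stronger bound $O(n^{3/2}\delta^{-1})$. It uses only the singular value decomposition and textbook complex analysis. A separate short argument recovers their theorem on random perturbations, with a better power of $n$.

## 1. Introduction

Write $\|\cdot\|$ for the Euclidean and operator norms. The *eigenvector condition number* of a square matrix $M$ is
$$\kappa_V(M)=\inf\{\|V\|\,\|V^{-1}\| : V\in GL_n(\mathbb C),\ V^{-1}MV \text{ is diagonal}\}.$$
Davies [D] conjectured that $\inf_E\big(\varepsilon\,\kappa_V(A+E)+\|E\|\big)\le c_n\sqrt\varepsilon$ whenever $\|A\|\le 1$ and $0<\varepsilon\le1$.

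### Previous results

Banks, Kulkarni, Mukherjee and Srivastava [BKMS] proved the conjecture. They found a *complex* $E$ with $\|E\|\le\delta\|A\|$ and $\kappa_V(A+E)\le 4n^{3/2}(1+1/\delta)$. They also showed that the exponent of $1/\delta$ cannot be lowered uniformly in $n$, and they asked whether real perturbations suffice for real $A$.

Banks, Garza-Vargas, Kulkarni and Srivastava [BGKS] obtained $O(n^3\delta^{-3/2})$ with a real $E$. Independently, Jain, Sah and Sawhney [JSS, Theorem 1.1] obtained, for $0<\delta<1/2$, a real $E$ with
$$\|E\|\le\delta\|A\|,\qquad \kappa_V(A+E)\le Cn^2\delta^{-1}\sqrt{\log(n/\delta)}. \tag{1}$$
To my knowledge, (1) is the best bound previously stated for this problem. Its proof combines tail bounds for the two smallest singular values of complex shifts of a random matrix, an eigenvalue gap theorem, a quantitative estimate of pseudospectral area, and a bootstrapping iteration.

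Erdős and Ji [EJ] later proved bounds on eigenvalue condition numbers under random noise with nearly optimal dependence on $n$. Colbrook [C] gave a fast deterministic algorithm that finds a complex perturbation for which $\kappa_V$ divided by the minimum eigenvalue gap is $O((n/\delta)^{20/3})$.

### What is new

**Theorem 1.** *Let $A\in\mathbb R^{n\times n}$ and $\delta>0$. There is $E\in\mathbb R^{n\times n}$ with $\|E\|\le\delta\|A\|$ and*
$$\kappa_V(A+E)\le 448\,n^{3/2}\,(1+1/\delta).$$

This implies (1), removes its logarithm, and saves a factor $\sqrt n$. Taking $\delta=\sqrt\varepsilon$ gives Davies' conjecture for real matrices and real perturbations, with no logarithmic loss.

The whole proof is in Section 2. It uses no probability, pseudospectra, a priori gap estimate or iteration. We maximize a weighted discriminant over all *complex* perturbations. The weight forces the maximizer to be real and of bounded operator norm. Maximality prevents small rank-one changes from creating a double eigenvalue, and this bounds $\kappa_V$.

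Section 3 is independent of Section 2's argument and is not needed for (1). It reproves the additional statement of [JSS] that a random perturbation works.

### Credit for ideas

Wilkinson [W] showed that a matrix with an ill-conditioned eigenvalue is close to one with a multiple eigenvalue. Colbrook's algorithm [C], over $\mathbb C$, increases the log-discriminant minus a squared Frobenius penalty along rank-one lines. It uses the degree of the discriminant on such lines, Jensen's formula and Koebe's theorem. Inequality (3) below is essentially the simplest case of his collision lemma.

Avoiding the zeros of a polynomial by maximizing it is the method behind the polynomial plank theorems of Ortega-Moreno, Zhao, and Glazyrin, Karasev and Polyanskii; see [GKP]. Lemma 2 is a variant of the restricted range inequalities of Mhaskar and Saff [MS].

The new step is Proposition 3. A trace-norm penalty on the imaginary part makes the maximizer real, and the same one-variable lemma bounds its operator norm. No result from these papers is assumed in Section 2.

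## 2. Proof of Theorem 1

Real and imaginary parts of matrices are taken entrywise. We write $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_*$ for the trace norm, the sum of the singular values.

Suppose $M$ has distinct eigenvalues $\lambda_1,\dots,\lambda_n$. Choose right and left eigenvectors $v_i$ and $w_i^T$ with $w_i^Tv_i=1$, and put $\kappa_i=\|v_i\|\|w_i\|$. The matrix $V$ with columns $v_i$ has an inverse with rows $w_i^T$. Scaling so that $\|v_i\|=\|w_i\|$ gives
$$\kappa_V(M)\le\|V\|_F\|V^{-1}\|_F=\sum_i\kappa_i. \tag{2}$$

### 2.1 A lemma in one variable

**Lemma 2.** *Let $m\ge1$ be an integer and $p\not\equiv0$ a complex polynomial of degree at most $m$. Every point $z=x+iy$ that maximizes $|p(z)|\,e^{-m(x^2+2|y|)}$ over $\mathbb C$ lies in $[-1,1]$.*

*Proof.* Scale $p$ so that the maximum is $1$. The function
$$h(\zeta)=\zeta^m\,p\Big(\frac{\zeta+\zeta^{-1}}2\Big)\,e^{-m(1+\zeta^2)/2}$$
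is entire, and $|h(e^{i\theta})|=|p(\cos\theta)|e^{-m\cos^2\theta}\le1$. By the maximum principle, $|h|\le1$ on the unit disc.

Every $z\notin[-1,1]$ equals $(\zeta+\zeta^{-1})/2$ for some $\zeta=e^{-s+i\theta}$ with $s>0$. Then $x=\cosh s\cos\theta$ and $|y|=\sinh s\,|\sin\theta|$. The bound $|h(\zeta)|\le1$ reads
$$\frac1m\log|p(z)|\le\Big(s+\frac{1+e^{-2s}}2\Big)\cos^2\theta+\Big(s+\frac{1-e^{-2s}}2\Big)\sin^2\theta .$$
The first bracket is less than $\cosh^2s$, because $2s<\sinh 2s$. The second is less than $2s$, hence less than $2\sinh s$. So the right side is less than $x^2+2|y|$, and $z$ is not a maximizer. ∎

### 2.2 A real matrix far from the zeros of a polynomial

**Proposition 3.** *Let $m\ge1$ be an integer and $F\not\equiv0$ a polynomial on $\mathbb C^{n\times n}$. Suppose $t\mapsto F(Z+tH)$ has degree at most $m$ for every $Z$ and every rank-one $H$. Then there is a real matrix $X$ with $\|X\|\le1$ such that $F(X+tH)\ne0$ for every complex rank-one $H$ of norm $1$ and every $t\in\mathbb C$ with $|t|<1/(14m)$.*

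*Proof.* Put
$$N(Z)=\|\operatorname{Re}Z\|_F^2+2\|\operatorname{Im}Z\|_* .$$
The continuous function $|F(Z)|e^{-mN(Z)}$ tends to $0$ at infinity. It therefore attains a positive maximum over $\mathbb C^{n\times n}$, say at $X+iY$ with $X,Y$ real.

*The maximizer is real and has norm at most $1$.* Take real unit vectors $u,v$ with $Yv=\|Y\|u$ and $Y^Tu=\|Y\|v$. Write
$$X=X'+x_0\,uv^T,\qquad Y=Y'+y_0\,uv^T,\qquad\text{where } x_0=u^TXv,\quad y_0=\|Y\|.$$
Then $u^TX'v=0$, $Y'v=0$ and $u^TY'=0$. Hence, for every $z=x+iy$,
$$N(X'+iY'+z\,uv^T)=N(X'+iY')+x^2+2|y|.$$
Lemma 2, applied to $p(z)=F(X'+iY'+z\,uv^T)$, gives $x_0+iy_0\in[-1,1]$. Thus $Y=0$. But now *every* pair of real unit vectors $u,v$ is allowed in this argument. So $|u^TXv|\le1$ for all such pairs, that is, $\|X\|\le1$.

*There are no zeros nearby.* Let $H$ be a complex rank-one matrix of norm $1$. Both $tH$ and its entrywise conjugate have trace norm $|t|$. So $\operatorname{Re}(tH)$ and $\operatorname{Im}(tH)$ have trace norm at most $|t|$. For $|t|\le1$, using $\|X\|\le1$, we get
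$$N(X+tH)-N(X)=2\operatorname{tr}\big(X^T\operatorname{Re}(tH)\big)+\|\operatorname{Re}(tH)\|_F^2+2\|\operatorname{Im}(tH)\|_*\le5|t|.$$
By maximality, $f(t)=F(X+tH)/F(X)$ satisfies $|f(t)|\le e$ for $|t|\le r:=1/(5m)$. If $f(\tau)=0$ with $|\tau|<r$, Jensen's formula gives $1=|f(0)|\le e|\tau|/r$. Hence $|\tau|\ge1/(5em)>1/(14m)$. ∎

### 2.3 If eigenvalues do not collide, they are well conditioned

We use Koebe's quarter theorem [R, Chapter 14]: if $f$ is holomorphic and injective on $|t|<\epsilon$, its image contains the open disc of radius $\epsilon|f'(0)|/4$ about $f(0)$.

**Lemma 4.** *Let $n\ge2$, $M\in\mathbb C^{n\times n}$ and $\epsilon>0$. Suppose $M+tH$ has distinct eigenvalues for every complex rank-one $H$ of norm $1$ and every $t\in\mathbb C$ with $|t|<\epsilon$. Then $\kappa_V(M)\le16\sqrt n\,\|M\|/\epsilon$.*

*Proof.* Fix $i$ and take $H=\bar w_i\bar v_i^{\,T}/\kappa_i$. On the simply connected disc $|t|<\epsilon$, the eigenvalues of $M+tH$ are simple. They are therefore holomorphic functions $\lambda_1(t),\dots,\lambda_n(t)$, distinct at each $t$, with $\lambda_j(0)=\lambda_j$. Differentiating the eigenvalue equation gives
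$$\lambda_i'(0)=w_i^THv_i=\kappa_i\neq0.$$

Since $H$ has rank one, $\det(zI-M-tH)$ is affine in $t$. So if a number $z$ is an eigenvalue for two values of $t$, then $\prod_j(z-\lambda_j(t))\equiv0$, and some $\lambda_j(t)$ is identically $z$. As $\lambda_i(t)$ is not constant, $j\ne i$, and $\lambda_i(t)$ never equals $z$.

Thus each value of $\lambda_i(t)$ is an eigenvalue for only one $t$. In particular, $\lambda_i(t)$ is injective and omits the other eigenvalues of $M$. Koebe's theorem gives
$$g_i:=\min_{j\ne i}|\lambda_i-\lambda_j|\ \ge\ \epsilon\kappa_i/4. \tag{3}$$

The open discs of radius $g_i/2$ about the $\lambda_i$ are disjoint and lie in $|z|\le2\|M\|$. Comparing areas gives $\sum_i g_i^2\le16\|M\|^2$. By (2), (3) and Cauchy–Schwarz,
$$\kappa_V(M)\le\frac4\epsilon\sum_i g_i\le\frac{16\sqrt n\,\|M\|}{\epsilon}.\qquad ∎$$

### 2.4 Conclusion

If $n=1$ or $A=0$, take $E=0$. Otherwise scale so that $\|A\|=1$.

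Let $\Delta(M)=\prod_{i<j}(\lambda_i-\lambda_j)^2$ be the discriminant of the characteristic polynomial $\chi$ of $M$. Up to sign, it is the Sylvester determinant of $\chi$ and $\chi'$, which has order $2n-1$. The coefficients of $\chi$ are affine along every line with a rank-one direction, so $\Delta$ has degree less than $2n$ on such a line.

Apply Proposition 3 to the nonzero polynomial $F(Z)=\Delta(A+\delta Z)$ with $m=2n$, and put $E=\delta X$. Then $E$ is real and $\|E\|\le\delta$. Moreover, $M=A+E$ satisfies the hypothesis of Lemma 4 with $\epsilon=\delta/(28n)$. Therefore
$$\kappa_V(A+E)\le16\sqrt n\,(1+\delta)\,\frac{28n}\delta=448\,n^{3/2}(1+1/\delta).$$
This proves Theorem 1. ∎

### 2.5 Remarks

**Koebe's theorem is not needed for (1).** In Lemma 4 we have $|\lambda_i(t)|\le\|M\|+\epsilon$, so Cauchy's estimate gives $\kappa_i\le1+\|M\|/\epsilon$ at once. By (2), $\kappa_V(A+E)\le29n^2(1+1/\delta)$, which already implies (1). The last two paragraphs of the proof of Lemma 4 only gain the factor $\sqrt n$.

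**Eigenvalue gaps.** Since $\kappa_i\ge1$, inequality (3) shows that the eigenvalues of $A+E$ are pairwise at distance at least $\delta\|A\|/(112n)$.

**The complex case.** For complex $A$ and $E$, the method gives $\kappa_V(A+E)\le38\,n\,(1+1/\delta)$. This improves the power of $n$ in [BKMS].

To see this, let $X$ maximize $|F(Z)|e^{-m\|Z\|_F^2/2}$ over $\mathbb C^{n\times n}$. If $\deg p\le m$ and $|p|\le e^{m/2}$ on the unit circle, then $|p(z)|\le e^{m/2}|z|^m<e^{m|z|^2/2}$ for $|z|>1$. Using this in place of Lemma 2, along the directions $uv^*$, gives $|u^*Xv|\le1$ for all complex unit vectors $u,v$. So $\|X\|\le1$.

For rank-one $H$ of norm $1$, maximality gives
$$\big|F(X+tH)\,e^{-mt\operatorname{tr}(X^*H)}\big|\le|F(X)|\,e^{m|t|^2/2}.$$
Jensen's formula on the circle $|t|=m^{-1/2}$ excludes zeros with $|t|<(em)^{-1/2}$. Lemma 4 now applies with $\epsilon=\delta/\sqrt{2en}$, and $16\sqrt{2e}<38$.

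## 3. Supplement: random perturbations

Jain, Sah and Sawhney also showed that (1) is achieved, with probability at least $1/2$, by i.i.d. sub-Gaussian noise of bounded density [JSS, Theorem 5.2]. This too can be proved without a gap theorem or a bootstrap.

We use one general fact, which is immediate for i.i.d. Gaussian noise. It is due to Rudelson and Vershynin [RV], with the constant from [LPP].

> If $\xi\in\mathbb R^n$ has independent coordinates with densities at most $\rho$, then its orthogonal projection onto any $d$-dimensional subspace has density at most $(\sqrt2\rho)^d$.

**Theorem 5.** *Let $M$ be a real $n\times n$ matrix whose entries are independent with densities at most $\rho$. Put $L=\sqrt2\rho$. For every $R\ge1/L$,*
$$\mathbb E\big[\kappa_V(M)\,\mathbf 1_{\{\|M\|\le R\}}\big]\le nLR\,\Big(14+\sqrt{8\log(LR)}\Big).$$

To recover the statement in [JSS], let $n\ge2$, $\|A\|\le1$ and $0<\delta<1$. Take $M=A+\delta G$, where $\sqrt n\,G$ has i.i.d. centred sub-Gaussian entries with density at most $K$; we may assume $K\ge1$. The standard norm bound [V, Theorem 4.4.5] gives a constant $K'$ with $\mathbb P(\|G\|>K')\le1/4$. Apply Theorem 5 with $\rho=K\sqrt n/\delta$ and $R=1+K'$, and then Markov's inequality. With probability at least $1/2$,
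$$\|\delta G\|\le K'\delta\qquad\text{and}\qquad\kappa_V(A+\delta G)\le C\,n^{3/2}\delta^{-1}\sqrt{\log(n/\delta)},$$
where $C$ and $K'$ depend only on the law of the entries.

The proof follows the limiting argument of [BKMS, BGKS], with one change. Off the real axis, we measure a row of the resolvent by an area instead of by its length.

*Proof.* Almost surely $\Delta(M)\ne0$, so the eigenvalues are distinct. For $\alpha\in\mathbb C^n$, let $[\alpha]$ be the area of the parallelogram spanned by $\operatorname{Re}\alpha$ and $\operatorname{Im}\alpha$. This is continuous in $\alpha$, and $[c\alpha]=|c|^2[\alpha]$ for $c\in\mathbb C$. Put $J_i=\|v_i\|^2[w_i]$.

*Step 1: two averaged bounds.* Let $r_k(z)$ be the $k$th row of $(zI-M)^{-1}$, and let $\xi$ be the $k$th column of $M$. By Cramer's rule,
$$r_k(z)=\frac{\alpha}{z\alpha_k-\alpha^T\xi},$$
where the cofactor vector $\alpha$ depends only on $z$ and the other columns.

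Condition on those columns. If $[\alpha]>0$, the denominator has density at most $L^2/[\alpha]$ on $\mathbb C$. If $z$ is real and $\alpha\neq0$, it has density at most $L/\|\alpha\|$ on $\mathbb R$. Hence, for $t>0$,
$$\mathbb P\big([r_k(z)]>t\big)\le\frac{\pi L^2}{t}\quad(z\in\mathbb C),\qquad \mathbb P\big(\|r_k(z)\|>t\big)\le\frac{2L}t\quad(z\in\mathbb R).$$

As $z\to\lambda_i$, we have $(z-\lambda_i)r_k(z)\to v_{ik}w_i$, where $v_{ik}$ is the $k$th coordinate of $v_i$. So as $t\to\infty$, the set $\{[r_k]>t\}$ contains a punctured disc about $\lambda_i$ of area $(\pi|v_{ik}|^2[w_i]-o(1))/t$. For open $U\subset\mathbb C$, it follows that
$$\pi\sum_{\lambda_i\in U}|v_{ik}|^2[w_i]\le\liminf_{t\to\infty}\ t\cdot\operatorname{area}\{z\in U:[r_k(z)]>t\}.$$
In the same way, for open $S\subset\mathbb R$,
$$2\sum_{\lambda_i\in S}|v_{ik}|\,\|w_i\|\le\liminf_{t\to\infty}\ t\cdot\operatorname{length}\{z\in S:\|r_k(z)\|>t\}.$$
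Take expectations, apply Fatou's lemma and Fubini's theorem, and sum over $k$. Since $\|v_i\|\le\sum_k|v_{ik}|$, we obtain
$$\mathbb E\sum_{\lambda_i\in U}J_i\le nL^2\operatorname{area}(U),\qquad \mathbb E\sum_{\lambda_i\in S}\kappa_i\le nL\operatorname{length}(S). \tag{4}$$
By outer regularity of Lebesgue measure, (4) holds for all Borel sets.

*Step 2: comparing $\kappa_i$ with $J_i$.* Let $\lambda_i$ be nonreal, and drop the index. Rescale $w$ and $v$ by opposite phases so that $w^Tw\ge0$. Then $w=a+ib$ with real orthogonal vectors $a,b$ and $\|a\|\ge\|b\|$. Thus
$$J=\|v\|^2\|a\|\|b\|,\qquad \kappa\le\sqrt2\,\|v\|\|a\|.$$

We bound $\|b\|$ from below in two ways. First, $\bar w^T$ is a left eigenvector for $\bar\lambda\ne\lambda$, so $\bar w^Tv=0$. Subtracting this from $w^Tv=1$ gives $2i\,b^Tv=1$, and hence $\|b\|\|v\|\ge1/2$.

Second, $M^Tb=(\operatorname{Im}\lambda)a+(\operatorname{Re}\lambda)b$, so $\|M\|\|b\|\ge|\operatorname{Im}\lambda|\,\|a\|$. (This second observation is the one used in [JSS], following Ge.) Together these give
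$$\kappa\le3J,\qquad \kappa^2\le\frac{2\|M\|}{|\operatorname{Im}\lambda|}\,J. \tag{5}$$

*Step 3: summation.* By (2), it suffices to bound $\mathbb E\big[\mathbf 1_{\{\|M\|\le R\}}\sum_i\kappa_i\big]$. Split the eigenvalues into three groups and use (4) and (5).

- The real eigenvalues contribute at most $2nLR$.
- Those with $0<|\operatorname{Im}\lambda_i|\le1/L$ lie in a rectangle of area $4R/L$. They contribute at most $3nL^2\cdot4R/L=12nLR$.
- The remaining ones satisfy
$$\mathbb E\Big[\mathbf 1_{\{\|M\|\le R\}}\sum_{|\operatorname{Im}\lambda_i|>1/L}\kappa_i^2\Big]\le2R\cdot nL^2\cdot4R\int_{1/L}^R\frac{dy}y=8nL^2R^2\log(LR).$$
By Cauchy–Schwarz, they contribute at most $nLR\sqrt{8\log(LR)}$.

Adding the three contributions proves the theorem. ∎
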